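# Multilayered plate models on arbitrary Lipschitz domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the $\Gamma$-limit of three dimensional nonlinear elasticity for pre-strained heterogeneous plates in the Kirchhoff regime and in the whole linearised Kirchhoff regime. The mid-plane may be any bounded Lipschitz domain, with any number of holes, and the elastic moduli and the misfit may depend measurably on all three variables. This removes the convexity hypothesis from the hierarchy of de Benito Delgado and Schmidt. The proof rests on two geometric results for arbitrary bounded Lipschitz domains. Isometric immersions that are smooth up to the boundary are dense among $W^{2,2}$ isometric immersions, and every linearised isometry is a limit of rescaled exact ones.

## 1 Introduction

Plate theories describe an elastic body $\omega\times(-h/2,h/2)$ of small thickness $h$ through the deformation of its mid-plane $\omega\subset\mathbb R^2$. Which theory applies depends on the size $h^{2\alpha-2}$ of the energy per unit volume. For homogeneous materials, Friesecke, James and Müller [3, 4] derived Kirchhoff's theory ($\alpha=2$), a linearised Kirchhoff theory ($2<\alpha<3$), von Kármán's theory ($\alpha=3$) and a linear theory ($\alpha>3$) as $\Gamma$-limits.

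Multilayers with an internal misfit of order $h^{\alpha-1}$ were treated by Schmidt [13] for $\alpha=2$ and by de Benito Delgado and Schmidt [2] for $\alpha>2$. In both papers the data depend only on the thickness variable, and for $\alpha<3$ the domain is assumed convex. For $\alpha=2$, misfits varying in the plane were handled by Padilla-Garza [11] with a wrinkling construction, which was combined with homogenisation in [1].

The restrictions on $\omega$ have two sources. First, the optimal membrane strain of a multilayer does not vanish, and the known ways of realising it start from a smooth isometric immersion. Pakzad [12] proved density of such immersions for convex domains. Hornung [5] proved it for Lipschitz domains whose normal exists and is continuous outside a closed $\mathcal H^1$-null subset of $\partial\omega$. A general Lipschitz domain need not satisfy this condition.

Second, for $\alpha$ slightly above $2$ the limiting displacement has to be completed to an isometry with an error smaller than a high power of its amplitude. The exact completion in [4, Theorem 7] works on simply connected domains. Around a hole the completed surface need not close up. Both restrictions appear in the recent hierarchy of Tolotti [14], where the linearised Kirchhoff regime requires simple connectedness as well as Hornung's condition.

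We remove these restrictions for all $\alpha\in[2,3)$. Since [2] needs no hypothesis on the Lipschitz domain $\omega$ when $\alpha\ge3$, the hierarchy of multilayered plate models then holds for every $\alpha\geq2$ on every bounded Lipschitz domain. To our knowledge, the case of $\alpha$ near $2$ on domains with holes is new even for a homogeneous plate without misfit.

We work with curvature fields instead of deformations. The Gauss–Codazzi equations of a flat sheet, $\operatorname{curl}S=0$ and $\det S=0$, are invariant under $S\mapsto\varepsilon S$. Exact and linearised isometries therefore differ only in their closing conditions around the holes. These take values in $SE(3)$ for the former and in a nilpotent group for the latter.

We show that almost every ruling of $S$ leaves $\overline\omega$ transversally at both ends. This permits an approximation by finitely many smooth ruled bands. A thin band around such a ruling can be adjusted so as to correct any sufficiently small closing defect across it. It suffices to do this along a spanning forest of the graph in which the rulings join the boundary components, because the remaining closing conditions hold automatically.

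Modifying a developable surface within a strip while keeping it attached to its surroundings is an idea already present in [5]. The strategy of combining density with a matching property is familiar from shell theory, see e.g. [7]. Our representation of membrane strains combines [13, Lemma 3.3] with the wrinkling idea of [11].

### Outline

Section 2 describes the model and Section 3 states the results. Section 4 collects known compactness statements. The $\Gamma$-limits are computed in Sections 5 and 6. They rely on the approximation and representation theorems of Section 7, which is independent of Sections 4–6 and contains the main work.

### Notation

We write $x=(x',x_3)$ and $\nabla_h=(\partial_1,\partial_2,h^{-1}\partial_3)$. In Section 7, $x$ denotes a point of the plane. For $G\in\mathbb R^{2\times2}$, $\hat G$ is its extension by zeros to a $3\times3$ matrix, and $\check B$ is the upper left $2\times2$ block of $B\in\mathbb R^{3\times3}$. Vectors of $\mathbb R^2$ are embedded in $\mathbb R^3$ when necessary.

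A *chord* is a connected component of the intersection of $\omega$ with a line. The finitely many components of $\mathbb R^2\setminus\omega$ are $K_0,\dots,K_m$. Each chord joins two of them, possibly equal.

## 2 The setting

Throughout, $\omega\subset\mathbb R^2$ is a bounded, connected Lipschitz domain and $\Omega_1=\omega\times(-\frac12,\frac12)$. For $\alpha\in[2,3)$ put $\varepsilon=h^{\alpha-2}$, so that $h\ll\varepsilon\le1$. The scaled energy of $y\in W^{1,2}(\Omega_1;\mathbb R^3)$ is
$$\mathcal I^h_\alpha(y)=\frac1{(\varepsilon h)^2}\int_{\Omega_1}W_0\big(x,\nabla_hy\,(I+\varepsilon hB^h(x))\big)\,dx .$$

**Assumption 1.** The function $W_0:\Omega_1\times\mathbb R^{3\times3}\to[0,\infty]$ is Borel, and the following hold.

- (a) $W_0(x,RF)=W_0(x,F)$ for all $R\in SO(3)$.
- (b) $W_0(x,F)\ge c\operatorname{dist}^2(F,SO(3))$ for some $c>0$.
- (c) There are quadratic forms $Q_3(x,\cdot)$, bounded and measurable in $x$, such that $\operatorname{ess\,sup}_x|W_0(x,I+F)-\frac12Q_3(x,F)|=o(|F|^2)$ as $F\to0$.
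- (d) $B^h\to B$ in $L^\infty(\Omega_1;\mathbb R^{3\times3})$.

This includes the setting of [2]. The form $Q_3(x,F)$ depends only on $\operatorname{sym}F$ and is uniformly positive definite on symmetric matrices. As in [2], define
$$Q_2(x,G)=\min_{d\in\mathbb R^3}Q_3(x,\hat G+d\otimes e_3),$$
$$\overline Q_2(x',E,F)=\int_{-1/2}^{1/2}Q_2\big(x,E+x_3F+\check B(x)\big)\,dx_3,\qquad 
\overline Q_2^\star(x',F)=\min_{E\in\mathbb R^{2\times2}_{\rm sym}}\overline Q_2(x',E,F).$$
The minimisers depend affinely on $G$ and $F$, with bounded measurable coefficients. The function $\overline Q_2^\star(x',\cdot)$ is a convex quadratic polynomial.

The admissible *isometries* and *linearised isometries* are
$$\mathcal A=\{y\in W^{2,2}(\omega;\mathbb R^3):(\nabla y)^\top\nabla y=I\},$$
$$\mathcal V=\{v\in W^{2,2}(\omega):\operatorname{sym}\nabla u+\tfrac12\nabla v\otimes\nabla v=0\text{ for some }u\in W^{1,2}(\omega;\mathbb R^2)\}.$$
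The set $\mathcal V$ is invariant under addition of an affine function $\ell$, because
$$\nabla(v+\ell)\otimes\nabla(v+\ell)-\nabla v\otimes\nabla v=\operatorname{sym}\nabla\big((2v+\ell)\nabla\ell\big).\tag{1}$$

For $y\in\mathcal A$ let $\nu=\partial_1y\times\partial_2y$, $R_y=(\nabla y,\nu)$ and $\mathrm{II}_y=(\nu\cdot\partial_i\partial_jy)_{ij}$. With $S=\mathrm{II}_y$ one has
$$\partial_iR_y=R_y\,(e_3\otimes Se_i-Se_i\otimes e_3).\tag{2}$$

**Definition 1.** For $\alpha=2$, we say that $y^h$ *converges to* $y=y(x')$ if $y^h\to y$ in $W^{1,2}(\Omega_1;\mathbb R^3)$. For $\alpha\in(2,3)$, we say that $y^h$ *converges to* $v$ if $\nabla_hy^h\to I$ in $L^2$ and
$$v^h:=\frac1\varepsilon\int_{-1/2}^{1/2}y^h_3\,dx_3\rightharpoonup v\quad\text{in }W^{1,2}(\omega).$$

The condition $\nabla_hy^h\to I$ fixes the orientation of the plate. Turning the plate over would replace $v$ by $-v$.

## 3 Main results

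**Theorem 1 (Effective theories).** *Let $\omega$ be any bounded Lipschitz domain and let Assumption 1 hold. With respect to the convergence of Definition 1, $\mathcal I_2^h$ $\Gamma$-converges to*
$$\mathcal I_{\rm Ki}(y)=\begin{cases}\frac12\int_\omega\overline Q^\star_2(x',-\mathrm{II}_y)\,dx'&\text{if }y\in\mathcal A,\\ \infty&\text{otherwise.}\end{cases}$$
*For every $\alpha\in(2,3)$, $\mathcal I_\alpha^h$ $\Gamma$-converges to*
$$\mathcal I_{\rm lKi}(v)=\begin{cases}\frac12\int_\omega\overline Q^\star_2(x',-\nabla^2v)\,dx'&\text{if }v\in\mathcal V,\\ \infty&\text{otherwise.}\end{cases}$$
*Sequences of bounded energy have convergent subsequences after composition with rigid motions.*

If $\omega$ is simply connected, then $\mathcal V=\{v\in W^{2,2}:\det\nabla^2v=0\}$ by [4, Proposition 9], and $\mathcal I_{\rm lKi}$ is the functional of [2]. On domains with holes the determinant constraint is too weak, see the example after Lemma 2.

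The passage from von Kármán's theory to $\mathcal I_{\rm lKi}$, proved in [2] for convex $\omega$, extends in the same way. For $(u,v)\in W^{1,2}(\omega;\mathbb R^2)\times W^{2,2}(\omega)$ let
$$\mathcal I^\theta_{\rm vK}(u,v)=\frac12\int_\omega\overline Q_2\Big(x',\sqrt\theta\,\big(\operatorname{sym}\nabla u+\tfrac12\nabla v\otimes\nabla v\big),-\nabla^2v\Big)dx'.$$

**Theorem 2 (Interpolating regime).** *Under the same assumptions, $\mathcal I^\theta_{\rm vK}$ $\Gamma$-converges to $\mathcal I_{\rm lKi}$ as $\theta\to\infty$, with respect to weak $W^{2,2}$ convergence of $v$. Along sequences of bounded energy, $v_\theta$ is weakly precompact up to affine functions.*

Both theorems rest on the following result. Banded fields are introduced in Definition 2 below.

**Theorem 3 (Density and matching).** *Let $\omega$ be any bounded Lipschitz domain.*

*(a) There is a $W^{2,2}$-dense subset $\mathcal A_0$ of $\mathcal A$ consisting of maps $y\in C^\infty(\overline\omega;\mathbb R^3)$ for which $\mathrm{II}_y$ is banded.*

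*(b) There is a $W^{2,2}$-dense subset $\mathcal V_0$ of $\mathcal V$ consisting of functions $v\in C^\infty(\overline\omega)$ for which $\nabla^2v$ is banded, with the following property. For each $v\in\mathcal V_0$ and all small $\varepsilon>0$ there is $y_\varepsilon\in\mathcal A\cap C^\infty(\overline\omega;\mathbb R^3)$ such that $\operatorname{supp}\mathrm{II}_{y_\varepsilon}=\operatorname{supp}\nabla^2v$ and*
$$\varepsilon^{-1}\mathrm{II}_{y_\varepsilon}\to\nabla^2v,\qquad \varepsilon^{-1}(y_\varepsilon)_3\to v,\qquad R_{y_\varepsilon}\to I\qquad\text{in }C^\infty(\overline\omega).$$

Part (a) removes the boundary condition from Hornung's theorem [5]. As in [2], no Dirichlet conditions are imposed anywhere in this paper.

## 4 Compactness and limit strains

**Lemma 1.** *Let $\sup_h\mathcal I^h_\alpha(y^h)<\infty$. After passing to a subsequence and composing with rigid motions, $y^h$ converges to some $y\in\mathcal A$ if $\alpha=2$, and to some $v\in\mathcal V$ if $\alpha>2$. In the second case $\int(y_1^h,y_2^h)\,dx_3-x'=O(\varepsilon^2)$ in $W^{1,2}$.*

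*Moreover, there are $R^h:\omega\to SO(3)$ such that*
$$G^h:=\frac{(R^h)^\top\nabla_hy^h-I}{\varepsilon h}\rightharpoonup G\ \text{ in }L^2,\qquad\check G(x)=G_0(x')-x_3S(x'),$$
*where $S=\mathrm{II}_y$ or $S=\nabla^2v$, respectively.*

**Proof.** Since $B^h$ is bounded,
$$\operatorname{dist}(F,SO(3))\le C\operatorname{dist}\big(F(I+\varepsilon hB^h),SO(3)\big)+C\varepsilon h.$$
Hence $\int\operatorname{dist}^2(\nabla_hy^h,SO(3))\le C(\varepsilon h)^2$. Under this bound the assertions are [3, Theorem 4.1 and the proof of Theorem 6.1] for $\alpha=2$, and [4, Lemmas 1 and 2] for $\alpha>2$. These results hold on all bounded Lipschitz domains. ∎

## 5 $\Gamma$-convergence of the plate energies

Theorem 1 follows from Lemma 1 and the next two theorems. The lower bound is the standard argument of [2, 3, 4].

**Theorem 4 (Lower bounds).** *If $y^h$ converges to $y$, respectively $v$, then $\liminf\mathcal I^h_\alpha(y^h)$ is at least $\mathcal I_{\rm Ki}(y)$, respectively $\mathcal I_{\rm lKi}(v)$.*

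**Proof.** We may assume that the energies converge to a finite limit, and apply Lemma 1.

The rigid motions in Lemma 1 do not change the value of the limit functional. This is clear for $\alpha=2$. For $\alpha>2$ their rotational parts tend to $I$, because $\nabla_hy^h\to I$ before and after the correction. By the bound on the in-plane displacements, they change $v^h$ by an affine function plus a term tending to zero. So the two limits differ by an affine function.

By frame invariance the integrand is $W_0(x,I+\varepsilon hA^h)$, where
$$A^h=G^h+B^h+\varepsilon hG^hB^h\rightharpoonup G+B.$$
Let $\chi^h$ be the indicator function of $\{|G^h|\le h^{-1/2}\}$. Then $\chi^hA^h\rightharpoonup G+B$ in $L^2$ and $\varepsilon h\chi^hA^h\to0$ uniformly. Assumption 1(c) and convexity give
$$\liminf\mathcal I^h_\alpha(y^h)\ge\frac12\int_{\Omega_1}Q_3(x,G+B)\ge\frac12\int_{\Omega_1}Q_2(x,G_0-x_3S+\check B)\ge\frac12\int_\omega\overline Q_2^\star(x',-S).\qquad∎$$

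**Theorem 5 (Upper bounds).** *Every $y\in\mathcal A$, respectively $v\in\mathcal V$, is the limit of a sequence $y^h$ whose energies converge to $\mathcal I_{\rm Ki}(y)$, respectively $\mathcal I_{\rm lKi}(v)$.*

**Proof.** *Step 1: Setup.* The limit functionals are strongly $W^{2,2}$-continuous on $\mathcal A$ and $\mathcal V$, and the sequences below converge strongly. By a diagonal argument it is enough to consider $y\in\mathcal A_0$ and $v\in\mathcal V_0$.

For $\alpha=2$ put $y_\varepsilon=y$ and $S=\mathrm{II}_y$. For $\alpha>2$ take $y_\varepsilon$ from Theorem 3(b) and put $S=\nabla^2v$. Write $R_\varepsilon=R_{y_\varepsilon}$ and $S_\varepsilon=\varepsilon^{-1}\mathrm{II}_{y_\varepsilon}$.

Fix $g\in C^\infty(\overline\omega;\mathbb R^2)$, $a\in C^\infty(\overline\omega)$, $w\in C_c^\infty(\omega\setminus\operatorname{supp}S)$ and $d\in C^\infty(\overline\Omega_1;\mathbb R^3)$. Set
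$$E=\operatorname{sym}\nabla g-aS+\tfrac12\nabla w\otimes\nabla w.\tag{3}$$

*Step 2: The mid-surface.* Define
$$\bar y^h=y_\varepsilon+R_\varepsilon\begin{pmatrix}\varepsilon hg\\ ha+\sqrt{\varepsilon h}\,w\end{pmatrix}.$$
By (2) and $wS_\varepsilon=0$,
$$R_\varepsilon^\top\partial_i\bar y^h=\begin{pmatrix}e_i+\varepsilon h(\partial_ig-aS_\varepsilon e_i)\\ \sqrt{\varepsilon h}\,\partial_iw+O(h)\end{pmatrix}.$$
Since $h\ll\varepsilon$, we have $h\sqrt{\varepsilon h}=o(\varepsilon h)$ and $\|\bar y^h-y_\varepsilon\|_{C^2}=O(\sqrt{\varepsilon h})=o(\varepsilon)$. If $\nu^h$ is the unit normal of $\bar y^h$, it follows that, uniformly on $\omega$,
$$(\nabla\bar y^h)^\top\nabla\bar y^h=I+2\varepsilon hE+o(\varepsilon h),\qquad(\nabla\bar y^h)^\top\nabla\nu^h=-\varepsilon S+o(\varepsilon).$$

*Step 3: The three dimensional deformation.* Let
$$y^h(x)=\bar y^h(x')+hx_3\nu^h(x')+\varepsilon h^2R_\varepsilon(x')\int_0^{x_3}d(x',t)\,dt .$$
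Then $y^h$ converges to $y$, respectively $v$, strongly. The matrix $F^h=\nabla_hy^h(I+\varepsilon hB^h)$ has positive determinant, and
$$(F^h)^\top F^h=I+2\varepsilon h\operatorname{sym}\big(\hat E-x_3\hat S+d\otimes e_3+B\big)+o(\varepsilon h)$$
in $L^\infty$. Polar decomposition and Assumption 1 yield
$$\mathcal I_\alpha^h(y^h)\to\frac12\int_{\Omega_1}Q_3\big(x,\hat E-x_3\hat S+d\otimes e_3+B\big)\,dx.$$

*Step 4: Optimisation.* The right hand side is $L^2$-continuous in $(E,d)$. By Theorem 6 below, fields of the form (3) are dense in $L^2(\omega;\mathbb R^{2\times2}_{\rm sym})$. Its infimum over $g,a,w,d$ is therefore $\frac12\int_\omega\overline Q_2^\star(x',-S)$. A diagonal sequence, together with Theorem 4, finishes the proof. ∎

## 6 $\Gamma$-convergence of the von Kármán functionals

**Proof of Theorem 2.** For symmetric $E,F$ we have $\overline Q_2(x',E,F)\ge c(|E|^2+|F|^2)-C$. Along a sequence of bounded energy, $\nabla^2v_\theta$ is thus bounded in $L^2$, and
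$$\operatorname{sym}\nabla u_\theta+\tfrac12\nabla v_\theta\otimes\nabla v_\theta\to0\quad\text{in }L^2.$$
Poincaré's inequality and (1) give the compactness statement.

If $v_\theta\rightharpoonup v$ in $W^{2,2}$, then $\nabla v_\theta\to\nabla v$ in $L^4$. By Korn's inequality the range of $\operatorname{sym}\nabla$ is closed in $L^2$, so $v\in\mathcal V$. The lower bound follows from $\overline Q_2\ge\overline Q_2^\star$ and convexity.

For the upper bound let $v\in\mathcal V_0$, with associated in-plane displacement $u$. Take $g,a,w,E$ as in (3) with $S=\nabla^2v$. Put
$$f=\theta^{-1/2}a+\theta^{-1/4}w,\qquad v_\theta=v+f,\qquad u_\theta=u+\theta^{-1/2}g-f\nabla v.$$
Then $v_\theta\to v$ in $W^{2,2}$. Since $wS=0$,
$$\operatorname{sym}\nabla u_\theta+\tfrac12\nabla v_\theta\otimes\nabla v_\theta=\theta^{-1/2}\operatorname{sym}\nabla g-fS+\tfrac12\nabla f\otimes\nabla f=\theta^{-1/2}E+O(\theta^{-3/4}).$$
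Hence $\mathcal I^\theta_{\rm vK}(u_\theta,v_\theta)\to\frac12\int_\omega\overline Q_2(x',E,-S)$. We conclude with Theorem 6, the density of $\mathcal V_0$ and a diagonal argument. ∎

## 7 Approximation and representation theorems

### 7.1 Developable fields and their primitives

Call $S\in L^2(\omega;\mathbb R^{2\times2}_{\rm sym})$ *developable* if its rows are curl-free and $\det S=0$ a.e. Locally such a field is the Hessian of a *potential*.

For $y\in\mathcal A$ the field $\mathrm{II}_y$ is developable, by the compatibility conditions for (2); see [10, 12]. For $v\in\mathcal V$ the field $\nabla^2v$ is developable, as one sees by applying $\operatorname{curl}\operatorname{curl}$ to the constraint.

Let $\mathfrak a$ be the space of affine functions on $\mathbb R^2$ and $\mathfrak r$ the space of infinitesimal rigid motions of $\mathbb R^2$. For $\lambda,\lambda'\in\mathfrak a$ put
$$\lambda\wedge\lambda'=\lambda\nabla\lambda'-\lambda'\nabla\lambda\in\mathfrak r.$$
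This product identifies $\Lambda^2\mathfrak a$ with $\mathfrak r$. We regard $\mathfrak a\oplus\mathfrak r$ as the Lie algebra of two different groups $\mathsf G$.

- For $\mathsf G=SE(3)$, identify $\lambda\in\mathfrak a$ with the vector field $z\mapsto(-z_3\nabla\lambda,\lambda(z'))$ on $\mathbb R^3$, and $r\in\mathfrak r$ with $z\mapsto(r(z'),0)$. The matrix commutator satisfies $[\lambda,\lambda']=\lambda\wedge\lambda'$, $[\mathfrak a,\mathfrak r]\subset\mathfrak a$ and $[\mathfrak r,\mathfrak r]\subset\mathfrak r$.
- For $\mathsf G=\mathsf N$, take the set $\mathfrak a\times\mathfrak r$ with the product $(\ell,r)(\ell',r')=(\ell+\ell',r+r'+\frac12\ell\wedge\ell')$. Again $[\lambda,\lambda']=\lambda\wedge\lambda'$, but now $\mathfrak r$ is central.

To $S$ we associate the $\mathfrak a$-valued one-form
$$\Theta_S(x)[e]=\big(z\mapsto S(x)e\cdot(z-x)\big).$$
A *$\mathsf G$-primitive* of $S$ is a map $\phi\in W^{1,1}_{\rm loc}(\omega;\mathsf G)$ with $\phi^{-1}d\phi=\Theta_S$. The *transport* along a path $\Gamma$ is the end value of the solution of $\phi^{-1}\dot\phi=\Theta_S[\dot\Gamma]$ that starts at the identity. Transport depends continuously on $S|_\Gamma\in L^1$.

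**Lemma 2.** *A developable field $S$ has an $SE(3)$-primitive if and only if $S=\mathrm{II}_y$ for some $y\in\mathcal A$. It has an $\mathsf N$-primitive if and only if $S=\nabla^2v$ for some $v\in\mathcal V$.*

**Proof.** Given $y$, equation (2) shows that $\phi(x)=\big(z\mapsto y(x)+R_y(x)(z-(x,0))\big)$ is a primitive. Conversely, given $\phi$, put $y(x)=\phi(x)(x,0)$. The vector field $\Theta_S(x)[e]$ vanishes at $(x,0)$. So $\nabla y$ consists of the first two columns of the rotational part of $\phi$, and this rotational part satisfies (2).

An $\mathsf N$-primitive is a map $x\mapsto(\ell_x,r_x)$ with $d\ell=\Theta_S$ and $dr=\frac12\ell\wedge d\ell$. The first equation says that $\ell_x$ is the tangent affine function at $x$ of $v(x):=\ell_x(x)$, and that $\nabla^2v=S$. Given the second equation, the function $u(x)=r_x(x)-\frac12v\nabla v$ satisfies
$$\nabla u+\tfrac12\nabla v\otimes\nabla v=\nabla_zr_x.\tag{4}$$
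The right hand side is antisymmetric and lies in $L^2(\omega)$. Hence $v\in\mathcal V$.

Conversely, let $v\in\mathcal V$ with associated $u$, and let $\ell_x$ be its tangent affine function. The form $\ell\wedge d\ell$ is closed because $\det S=0$. So $r$ exists on every disc. After adding a constant to $r$, the above formula reproduces the given $u$. That formula and (4) then determine $r$ from $u$ and $v$, so the local choices agree. ∎

*Example.* On an annulus centred at $0$, the cone $v=|x|$ has singular Hessian. However, the integral of $\ell\wedge d\ell$ around the hole is $z\mapsto2\pi z^\perp\ne0$. Thus $v\notin\mathcal V$.

The next lemma compares the two groups. For $\mu\in L^1((-1,1);\mathbb R^3)$ define $\Psi(\mu)\in\mathbb R^6$ by
$$\Psi_i=\int_{-1}^1\mu_i\quad(i=1,2,3),\qquad\Psi_{ij}=\frac12\iint_{q'<q}\big(\mu_i(q')\mu_j(q)-\mu_j(q')\mu_i(q)\big)\,dq'dq\quad(i<j).$$

**Lemma 3.** *Let $Y_1,Y_2,Y_3$ be a basis of $\mathfrak a$, and use coordinates in the basis $(Y_i,\,Y_i\wedge Y_j)$ of $\mathfrak a\oplus\mathfrak r$. Suppose that every bracket of a basis vector with some $Y_i\wedge Y_j$ has coordinates bounded by $\delta$. Let $\|\mu\|_{L^1}\le M$.*

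*If $\delta$ is small in terms of $M$, the solution of $\phi^{-1}\dot\phi=\sum\mu_iY_i$, $\phi(-1)=1$, satisfies $\phi(1)=\exp X$. Here $X$ depends continuously on $\mu$ and has coordinates $\Psi(\mu)+O_M(\delta)$. For $\mathsf G=\mathsf N$ the error is zero.*

**Proof.** Put $A=\sum\mu_iY_i$. The curve $\exp X(q)$ solves the equation if $X(-1)=0$ and
$$\dot X=\frac{\operatorname{ad}_X}{1-e^{-\operatorname{ad}_X}}A=A+\tfrac12[X,A]+\sum_{n\ge2}\beta_n\operatorname{ad}_X^nA,$$
where the coefficients $\beta_n$ are bounded.

In coordinates, $\operatorname{ad}_X$ differs by $O(\delta|X|)$ from the corresponding operator for $\mathsf N$, whose square is zero. Hence $\operatorname{ad}_X^2=O(\delta|X|^2)$. As long as $X$ stays bounded, the series converges and the equation differs by $O(\delta)|\mu|$ from the one for $\mathsf N$. The latter is triangular and has end value $\Psi(\mu)$. Integrating gives the bound on $X$, by a continuation argument, and the stated estimate. ∎

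### 7.2 Bands

Fix Euclidean coordinates. For functions $k,\rho$ on an interval $I$, write
$$\Phi(s,t)=(s,\,t+k(t)s),\qquad J(s,t)=1+k'(t)s,\qquad L_t(z)=z_2-t-k(t)z_1 .$$
Wherever $\Phi$ is bi-Lipschitz and $J>0$, we regard $t$ as a function on the plane. It satisfies $\nabla t=\nabla L_t/J$. Define
$$S[k,\rho]\circ\Phi=\frac{\rho(t)}{J}\,\nabla L_t\otimes\nabla L_t,\qquad\text{so that}\qquad\Theta_{S[k,\rho]}=\rho(t)L_t\,dt.\tag{5}$$
This field is developable, because it has rank at most one and is the gradient of $\int^t\rho\nabla L$.

**Definition 2.** A *band* is a field $S[k,\rho]$ on a trapezoid $T=\Phi([c_-,c_+]\times I)$, where $c_-<0<c_+$ and $I$ is compact, with the following properties.

- The function $k$ is smooth and $J>0$ on $[c_-,c_+]\times I$.
- The function $\rho\in C^\infty(\mathbb R)$ is supported in a subinterval of $I$, on which it is nonzero almost everywhere.
- The two *ends* $T\cap\{z_1=c_\pm\}$ are disjoint from $\overline\omega$.
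- Some segment joining the ends and avoiding the two other *sides* of $T$ meets $\omega$ in a single chord. This chord is called the *spine*.

Extended by zero, a band is smooth on $\overline\omega$. A *banded field* is a finite sum of bands with pairwise disjoint trapezoids.

We regard chords as edges of a multigraph with vertices $K_0,\dots,K_m$. Let $\mathcal F$ be a family of chords with disjoint closures that contains no cycle. Then $\omega\setminus\bigcup\mathcal F$ is connected. So for each $\gamma\in\mathcal F$ there is a closed polygon $\Gamma_\gamma\subset\omega$ which crosses $\gamma$ exactly once and misses the other members of $\mathcal F$. We call these polygons *dual loops*.

**Lemma 4.** *Let $S$ be banded, and let $\mathcal F$ be a spanning forest, that is a maximal acyclic subfamily, of its spines. If the transport in $\mathsf G$ along each dual loop is trivial, then $S$ has a $\mathsf G$-primitive. This primitive belongs to $C^\infty(\overline\omega)$.*

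**Proof.** On each trapezoid solve $\phi^{-1}\dot\phi=\rho L_t$, with $\phi=1$ on the lower side. Let $H$ be the value on the upper side. Take $\phi$ below the segment containing the spine, $H^{-1}\phi$ above it, and $1$ outside the trapezoids. This is a smooth primitive on the complement of the spines in $\omega$. Across each spine it jumps by a constant left factor.

The set $\omega'=\omega\setminus\bigcup\mathcal F$ is connected. Every spine outside $\mathcal F$ closes a cycle with $\mathcal F$, so it disconnects $\omega'$ by the Jordan curve theorem. Hence the components of the complement of all spines form a tree whose edges are the spines outside $\mathcal F$. Multiplying by constants along this tree gives a primitive on $\omega'$.

The jump of this primitive across $\gamma\in\mathcal F$ is a constant. Up to inversion it is conjugate to the transport along $\Gamma_\gamma$, so it is trivial. Finally, all derivatives of the resulting primitive are bounded and $\omega$ is Lipschitz, which gives smoothness up to the boundary. ∎

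### 7.3 Good rulings

We use the following theorem of Kirchheim [8] and Pakzad [12]; see also [4, Theorem 9] and [6].

> *If $v\in W^{2,2}$ on a disc and $\det\nabla^2v=0$, then $v\in C^1$. Every point near which $\nabla v$ is not constant lies on a unique chord of the disc along which $\nabla v$ is constant, and distinct such chords are disjoint.*

Such a chord contains no point near which $\nabla v$ is constant, since it is a limit of chords on which $\nabla v$ takes other values.

Let $S$ be developable and let $\omega_0$ be the largest open set on which $S=0$ a.e. Applying the theorem to local potentials shows that $\omega\setminus\omega_0$ is a disjoint union of chords of $\omega$, the *rulings*. Since they do not cross, their direction is continuous.

A *transversal* is a segment $\{0\}\times I\Subset\omega$, in suitable Euclidean coordinates, such that all rulings meeting it have slope at most $1$ in modulus and extend over a fixed interval $|z_1|\le s_0$. We fix countably many transversals that together meet all rulings.

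For one of them, let $Z=\{t\in I:(0,t)\notin\omega_0\}$. For $t\in Z$ the ruling through $(0,t)$ is
$$\gamma_t=\Phi\big((b_-(t),b_+(t))\times\{t\}\big),$$
where $k(t)$ is its slope. The function $k$ is Lipschitz on $Z$ because rulings do not cross. We interpolate it affinely across the gaps of $Z$.

All but countably many $t_0\in Z$ are two-sided limit points of $Z$. For these we claim that
$$S=S[k,\rho]\quad\text{a.e. near every compact piece of }\gamma_{t_0},\tag{6}$$
where $\rho\in L^2$ vanishes off $Z$ and does not depend on the piece.

Indeed, enlarge the piece so that it contains $(0,t_0)$. For $t\in Z$ near $t_0$, the rulings $\gamma_t$ extend over a slightly larger range of $s$ without crossing. This bounds $J$ from below on the original range, so $\Phi$ is bi-Lipschitz there. Any ruling through a point between two of these $\gamma_t$ is trapped between them and nearly parallel to them, so it meets the transversal. Thus the gaps of $Z$ correspond to subsets of $\omega_0$. The gradient of a local potential therefore has the form $f(t)$ with $f\in W^{1,2}$. Then $S=f'\otimes\nabla L_t/J$, and symmetry forces $f'=\rho\nabla L_t$. This proves (6).

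A *sheaf* is a measurable set $A\subset Z$, together with numbers $c_-<0<c_+$ and $c\in(0,1]$, such that:

- **(S1)** $1+s\,\frac{k(t')-k(t)}{t'-t}\ge c$ for all distinct $t,t'\in A$ and all $s\in[c_-,c_+]$.
- **(S2)** For $t\in A$, the segment $\sigma_t=\Phi([c_-,c_+]\times\{t\})$ meets $\overline\omega$ exactly in $\overline{\gamma_t}$, and its end points lie outside $\overline\omega$.

**Lemma 5.** *Up to a null set, $\{t\in Z:\rho(t)\neq0\}$ is covered by countably many sheaves.*

**Proof.** *Step 1: Rulings do not focus at the boundary.* By (6) and the area formula,
$$\int_Z\rho^2(1+k^2)^2\int_{b_-(t)}^{b_+(t)}\frac{ds}{J(s,t)}\,dt\le\int_\omega|S|^2<\infty.$$
The function $J(\cdot,t)$ is affine and positive on the open interval. If it vanished at an end point, the inner integral would diverge. So for a.e. $t$ with $\rho(t)\ne0$, the function $k$ is differentiable at $t$ and $J(\cdot,t)>0$ on $[b_-(t),b_+(t)]$.

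For such $t$ there is $n\in\mathbb N$ with
$$1+s\,\frac{k(t')-k(t)}{t'-t}\ge\frac1n\quad\text{whenever }t'\in Z,\ \ 0<|t'-t|<\tfrac1n,\ \ b_-(t)-\tfrac1n\le s\le b_+(t)+\tfrac1n.\tag{7}$$
Split these $t$ into countably many sets $A'$, each having a common $n$ and diameter less than $1/n$.

*Step 2: Rulings exit transversally.* Let $P(t)=\Phi(b_+(t),t)\in\partial\omega$. For $t,t'\in A'$, inequality (7) gives
$$|t-t'|\le n\,|L_{t'}(P(t))|=n\,|\nabla L_{t'}\cdot(P(t)-P(t'))|.\tag{8}$$
So $P|_{A'}$ has a Lipschitz inverse. This inverse maps the $\mathcal H^1$-null set of points where $\partial\omega$ has no tangent to a null set.

Suppose next that $\partial\omega$ has a tangent at $P(t')$ parallel to $\gamma_{t'}$. Then (8) gives $|t-t'|=o(|P(t)-P(t')|)$ as $P(t)\to P(t')$. So the inverse has zero derivative at $P(t')$. Since $\mathcal H^1(\partial\omega)<\infty$, these $t'$ also form a null set.

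For all remaining $t$, the ruling is transversal to the tangent of $\partial\omega$ at $P(t)$. Its prolongation therefore lies outside $\overline\omega$ for a positive distance. The same argument applies at the other end.

*Step 3: Conclusion.* For each remaining $t$ choose rational numbers $c_\pm$, within $1/n$ of $b_\pm(t)$, for which (S2) holds. Subdivide $A'$ according to this choice. Then (S1) follows from (7). ∎

Call $\gamma_t$ *good* if:

- $t$ belongs to one of these sheaves $A$ and is a density point of it;
- $k$ is differentiable at $t$;
- $t$ is a Lebesgue point of $\rho$, and $\rho(t)\ne0$.

Good rulings cover almost all of $\{S\neq0\}$.

Let $\gamma_{t_0}$ be good, and let $t_1<t_0<t_2$ be points of $A$ close to $t_0$. The trapezoid $T$ between $\sigma_{t_1}$ and $\sigma_{t_2}$ is called a *cell* around $\gamma_{t_0}$. Its ends lie outside $\overline\omega$, and
$$\overline{\gamma_{t_0}}\subset\operatorname{int}T,\qquad\partial T\cap\overline\omega=\overline{\gamma_{t_1}}\cup\overline{\gamma_{t_2}}.$$
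Moving $c_\pm$ towards $b_\pm(t_0)$, and then $t_1,t_2$ towards $t_0$, we find cells inside any neighbourhood of $\overline{\gamma_{t_0}}$.

A ruling that meets a cell is contained in it. This has two consequences.

- The closure of a good ruling $\gamma_{t_0}$ is disjoint from the closure of every other ruling. Otherwise the second ruling would lie in all cells around $\gamma_{t_0}$, hence in $\sigma_{t_0}$.
- A good ruling that is not contained in a given cell has closure disjoint from that cell.

### 7.4 Density and matching

The first lemma of this subsection provides the means to repair closing defects.

**Lemma 6.** *Let $\gamma=\gamma_{t_0}$ be good, let $\delta>0$, and let $\mathsf G$ be either group. Every neighbourhood of $\overline\gamma$ contains a cell $T$ around $\gamma$ with the following property. There are bands $S^\xi$ with support $T$ and spine $\gamma$, depending smoothly on $\xi$ in a closed ball $\mathcal B\subset\mathbb R^6$, such that:*

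*(i) $\|S\|_{L^2(T\cap\omega)}+\|S^\xi\|_{L^2(T)}\le\delta$ for all $\xi\in\mathcal B$.*

*(ii) If $H$ and $H(\xi)$ are the transports of $S$ and $S^\xi$ along $\{0\}\times[t_1,t_2]$, then $\{H(\xi):\xi\in\operatorname{int}\mathcal B\}$ contains a neighbourhood of $H$.*

*(iii) If $\mathsf G=\mathsf N$, then $\xi\mapsto H(\xi)$ is a diffeomorphism onto its image.*

**Proof.** *Step 1: Blow-up.* Fix $c_\pm$ close to $b_\pm(t_0)$. Write $[t_1,t_2]=[\bar t-\tau,\bar t+\tau]$ and $t=\bar t+\tau q$. Let $\bar k+\kappa\tau q$ be the affine function that agrees with $k$ at $t_1$ and $t_2$. Put $\rho_0=\rho(t_0)$. We describe data on $[t_1,t_2]$ by functions $p,j$ on $[-1,1]$:
$$\rho=\rho_0\,p(q),\qquad k=\bar k+\kappa\tau q+\tau j(q).\tag{9}$$
Then
$$\rho L_t\,dt=p(q)\big(Y_1+qY_2+j(q)Y_3\big)\,dq,$$
where
$$Y_1=\tau\rho_0(z_2-\bar t-\bar kz_1),\qquad Y_2=-\tau^2\rho_0(1+\kappa z_1),\qquad Y_3=-\tau^2\rho_0z_1.$$

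After division by $\tau,\tau^2,\tau^2$, these functions converge to a basis of $\mathfrak a$ as $\tau\to0$. The products $Y_1\wedge Y_2$, $Y_1\wedge Y_3$, $Y_2\wedge Y_3$ have sizes $\tau^3,\tau^3,\tau^4$. Their brackets with the $Y_i$ lie in $\mathfrak a$ and are $O(\tau^4)$. Their brackets with each other lie in $\mathfrak r$ and are $O(\tau^6)$. So the hypothesis of Lemma 3 holds with a bound $O(\tau^2)$.

For the data of $S$, goodness of $t_0$ gives $p\to1$ in $L^1$ and $j\to0$ uniformly. Hence $H=\exp X$, where the coordinates of $X$ tend to $\Psi((1,q,0))$.

*Step 2: The model.* Choose $\psi_1,\psi_2,\psi_3\in C_c^\infty(-\frac12,\frac12)$ such that the matrix $(\int q^{l-1}\psi_i\,dq)_{l,i=1}^3$ is invertible. For a function $\chi$ on $[-1,1]$ set
$$p^\xi=\chi+\sum_{i=1}^3\xi_i\psi_i,\qquad j^\xi=\sum_{i=1}^3\xi_{3+i}\psi_i,\qquad\Pi_\chi(\xi)=\Psi\big(p^\xi\,(1,q,j^\xi)\big).$$

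Take first $\chi\equiv1$ and $\xi=0$. A variation $\psi$ of $p$ changes only $(\Psi_1,\Psi_2,\Psi_{12})$, with derivative
$$\Big(\int\psi,\ \int q\psi,\ \tfrac12\int(1+q^2)\psi\Big).$$
A variation $\psi$ of $j$ changes only $(\Psi_3,\Psi_{13},\Psi_{23})$, with derivative
$$\Big(\int\psi,\ \int q\psi,\ \tfrac12\int(q^2-1)\psi\Big).$$
Thus $D\Pi_1(0)$ is invertible. Moreover, $\Pi_\chi\to\Pi_1$ in $C^1_{\rm loc}$ as $\chi\to1$ in $L^1$.

We can therefore fix a small ball $\mathcal B$ around $0$ and a function $\chi\in C^\infty(\mathbb R)$ with the following properties:

- $\chi$ is positive exactly on $(-1,1)$ and equals $1$ on $[-\frac12,\frac12]$.
- $\Pi_\chi$ is a diffeomorphism on $\mathcal B$, and $\Pi_1(0)\in\Pi_\chi(\operatorname{int}\mathcal B)$.
- For $\xi\in\mathcal B$ we have $p^\xi>0$ on $(-1,1)$ and $|s\,(j^\xi)'|\le c/2$ for $s\in[c_-,c_+]$.

These choices do not depend on $\tau$.

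*Step 3: Conclusion.* Define $S^\xi$ by (5) and (9) with the data $(p^\xi,j^\xi)$. By (S1), $J=1+s\kappa+s(j^\xi)'\ge c/2$. Also $j^\xi(\pm1)=0$. Hence $S^\xi$ is a band with support $T$ and spine $\gamma$. It is bounded uniformly in $\tau$, and $|T|\to0$, which gives (i).

By Lemma 3, $H(\xi)=\exp X(\xi)$, where the coordinates of $X(\xi)$ converge uniformly to $\Pi_\chi(\xi)$ as $\tau\to0$. For $\mathsf G=\mathsf N$ they are equal to $\Pi_\chi(\xi)$, which gives (iii).

By stability of the Brouwer degree, for small $\tau$ these coordinates cover a fixed ball around $\Pi_1(0)$. By Step 1, the coordinates of $X$ tend to the centre of that ball. Since $X\to0$ in the Lie algebra, $\exp$ is open at $X$ for small $\tau$. This proves (ii). ∎

Away from the cells we may approximate without regard to the closing conditions.

**Lemma 7.** *Let $C$ be the union of finitely many cells, and let $S^\circ=S\,1_{\omega\setminus C}$. There are banded fields $S_n\to S^\circ$ in $L^2(\omega)$ whose trapezoids are disjoint from $C$ and whose spines are good rulings of $S$.*

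**Proof.** *Step 1: Reduction to compact families.* Using Lemma 5 and inner regularity, choose successively finitely many compact, nowhere dense sets $Z_i$, each consisting of good parameters of one sheaf. We choose them so that no ruling occurs twice and none lies in $C$. We also require that $S^\circ$ be as close as we wish in $L^2$ to $\sum_iS1_{\Sigma_i}$, where
$$\Sigma_i=\bigcup_{t\in Z_i}\overline{\gamma_t}=\overline\omega\cap\bigcup_{t\in Z_i}\sigma_t.$$
The sets $\Sigma_i$ are compact. By the end of Section 7.3 they are disjoint from each other and from $C$. Let $3\eta>0$ be smaller than all their mutual distances and their distances from $C$.

*Step 2: Covering by trapezoids.* Fix $i$. Extend $k|_{Z_i}$ affinely across the gaps of $Z_i$, and by constants outside its convex hull. Call the extension $\tilde k$ and the associated map $\tilde\Phi$. By (S1), $1+s\tilde k'\ge c$ for $s\in[c_-,c_+]$. So $\tilde\Phi$ is bi-Lipschitz on $[c_-,c_+]\times\mathbb R$.

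For each $t\in Z_i$, choose $[c'_-,c'_+]\subset[c_-,c_+]$ slightly larger than $[b_-(t),b_+(t)]$, and then a short interval $I'$ around $t$ with end points outside $Z_i$. By (S2) this can be done so that the trapezoid $\tilde\Phi([c_-',c_+']\times I')$ has its ends outside $\overline\omega$ and lies within distance $\eta$ of $\Sigma_i$.

Finitely many of these intervals cover $Z_i$. Since $Z_i$ is closed and nowhere dense, we can shrink them to pairwise disjoint closed intervals which still cover $Z_i$ and have end points outside $Z_i$. Discard those that miss $Z_i$.

The resulting trapezoids, for all $i$, are pairwise disjoint and miss $C$. For $t\in Z_i\cap I'$, the ruling $\gamma_t$ cannot cross the ends of its trapezoid, so it is contained in it and can serve as a spine. By (6), on the intersection of such a trapezoid with $\omega$,
$$S1_{\Sigma_i}=S[\tilde k,\rho1_{Z_i}]\quad\text{a.e.}$$

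*Step 3: Smoothing.* Mollify $\tilde k$. This preserves $J\ge c$. Approximate $\rho1_{Z_i}$ in $L^2(I')$ by nonzero polynomials multiplied by smooth cut-off functions that are positive exactly on $\operatorname{int}I'$.

The new maps $\Phi$ are uniformly bi-Lipschitz and converge uniformly, and the right hand sides in (5) converge in $L^2(ds\,dt)$. Hence the fields, extended by zero, converge in $L^2$. The conditions on the ends, the spines and disjointness are open, so they persist. ∎

**Proof of Theorem 3.** Let $S=\mathrm{II}_y$ and $\mathsf G=SE(3)$ in case (a). Let $S=\nabla^2v$ and $\mathsf G=\mathsf N$ in case (b). By Lemma 2, $S$ has a $\mathsf G$-primitive $\phi$.

*Step 1: Choice of the cells.* Let $\mathcal F$ be a spanning forest of the multigraph formed by all good rulings. It has at most $m$ edges and may be empty. Choose dual loops $\Gamma_\gamma$ such that $\Gamma_\gamma$ crosses $\gamma$ along a piece of its transversal, in the direction of increasing $t$.

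Given $\delta>0$, Lemma 6 provides disjoint cells $T_\gamma$ with families of bands $S_\gamma^\xi$ and transports $H_\gamma$, $H_\gamma(\xi)$. We take the cells so small that $\Gamma_\gamma$ misses the other cells and meets $T_\gamma$ only in that piece of the transversal, near which (6) holds. The same is then true, with a parallel segment, for small translates of the loops. Let $S_n\to S^\circ$ be given by Lemma 7 for $C=\bigcup T_\gamma$.

*Step 2: Closing the loops.* By Fubini's theorem, after passing to a subsequence and translating each loop by a small generic vector, the following hold:

- $\phi$ is absolutely continuous along $\Gamma_\gamma$ and solves the transport equation there;
- $S_n\to S^\circ$ in $L^1(\Gamma_\gamma)$;
- $\Theta_S=\rho L_t\,dt$ along $\Gamma_\gamma\cap T_\gamma$.

By (5), the translation does not alter the transports across $T_\gamma$.

Start $\Gamma_\gamma$ at the point where it enters $T_\gamma$. Let $H_\gamma^\circ$ and $H_{\gamma,n}^\circ$ be the transports of $S$ and $S_n$ along the part of the loop outside $T_\gamma$. Since $\phi$ is single-valued, $H_\gamma H^\circ_\gamma=1$. Also $H^\circ_{\gamma,n}\to H_\gamma^\circ$. By Lemma 6(ii), for large $n$ there are interior parameters $\xi_\gamma$ with
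$$H_\gamma(\xi_\gamma)\,H^\circ_{\gamma,n}=1\qquad(\gamma\in\mathcal F).\tag{10}$$

The field
$$\tilde S=S_n+\sum_{\gamma\in\mathcal F}S_\gamma^{\xi_\gamma}$$
is banded. All its spines are good rulings, so $\mathcal F$ is a spanning forest of them. By (10) and Lemma 4, $\tilde S$ has a smooth $\mathsf G$-primitive. Moreover,
$$\|\tilde S-S\|_{L^2}\le m\delta+\|S_n-S^\circ\|_{L^2},$$
which can be made arbitrarily small.

*Step 3: Density.* In case (a), Lemma 2 gives a smooth $\tilde y\in\mathcal A$ with $\mathrm{II}_{\tilde y}=\tilde S$. By (2),
$$\|\nabla(R_{\tilde y}R_y^\top)\|_{L^2}\le C\|\tilde S-S\|_{L^2}.$$
By Poincaré's inequality, after suitable rigid motions, $R_{\tilde y}\to R_y$ and $\tilde y\to y$ in $L^2$ as $\tilde S\to S$. Then also $\partial_i\partial_j\tilde y=\tilde S_{ij}\tilde\nu\to S_{ij}\nu$ in $L^2$. This proves (a).

In case (b) we obtain a smooth $\tilde v\in\mathcal V$ with $\nabla^2\tilde v=\tilde S$. After adding an affine function, it is $W^{2,2}$-close to $v$. Let $\mathcal V_0$ be the set of all functions obtained in this way.

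*Step 4: Matching.* Fix $\tilde v\in\mathcal V_0$, with the data of Step 2, and consider the banded fields
$$S(\zeta)=S_n+\sum_{\gamma\in\mathcal F} S_\gamma^{\zeta_\gamma}.$$
They all have the same support, and the transport along $\Gamma_\gamma$ depends only on $\zeta_\gamma$.

Fix a basis $\lambda_1,\lambda_2,\lambda_3$ of $\mathfrak a$, parametrise $\Gamma_\gamma$ over $[-1,1]$, and write $\Theta_{S(\zeta)}[\dot\Gamma_\gamma]=\sum\mu_i(\zeta_\gamma)\lambda_i$. Then $\Psi(\mu(\zeta_\gamma))$ gives the exponential coordinates of the $\mathsf N$-transport $H_\gamma(\zeta_\gamma)H^\circ_{\gamma,n}$. By Lemma 6(iii) and (10), this is a local diffeomorphism in $\zeta_\gamma$ that vanishes at $\xi_\gamma$.

Now apply Lemma 3 in $SE(3)$ with $Y_i=\varepsilon\lambda_i$. Its hypothesis holds with a bound $O(\varepsilon^2)$. So the $SE(3)$-transport of $\varepsilon S(\zeta)$ along $\Gamma_\gamma$ is $\exp X_\varepsilon(\zeta_\gamma)$, where $X_\varepsilon$ is continuous and has coordinates
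$$\Psi(\mu(\zeta_\gamma))+O(\varepsilon^2),$$
uniformly in $\zeta_\gamma$. By the Brouwer degree, for all small $\varepsilon$ there are zeros $\zeta_\gamma^\varepsilon$ of $X_\varepsilon$ with $\zeta_\gamma^\varepsilon\to\xi_\gamma$.

Lemmas 4 and 2 now give smooth maps $y_\varepsilon\in\mathcal A$ with $\mathrm{II}_{y_\varepsilon}=\varepsilon S(\zeta^\varepsilon)$, and $S(\zeta^\varepsilon)\to\nabla^2\tilde v$ in $C^\infty(\overline\omega)$. Fix $x_0\in\omega$ and normalise $y_\varepsilon$ by a rigid motion so that
$$y_\varepsilon(x_0)=(x_0,\varepsilon\tilde v(x_0)),\qquad R_{y_\varepsilon}(x_0)=\exp\big(\varepsilon(e_3\otimes\nabla\tilde v(x_0)-\nabla\tilde v(x_0)\otimes e_3)\big).$$
Then (2) gives $R_{y_\varepsilon}\to I$. Hence
$$\varepsilon^{-1}\nabla^2(y_\varepsilon)_3=S(\zeta^\varepsilon)\,(\nu_\varepsilon)_3\to\nabla^2\tilde v .$$
Together with the normalisation, this gives $\varepsilon^{-1}(y_\varepsilon)_3\to\tilde v$ in $C^\infty(\overline\omega)$. ∎

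### 7.5 Representation of membrane strains

**Theorem 6.** *Let $S$ be banded. Then the fields*
$$\operatorname{sym}\nabla g-aS+\tfrac12\nabla w\otimes\nabla w,\qquad g\in C^\infty(\overline\omega;\mathbb R^2),\quad a\in C^\infty(\overline\omega),\quad w\in C_c^\infty(\omega\setminus\operatorname{supp}S),$$
*are dense in $L^2(\omega;\mathbb R^{2\times2}_{\rm sym})$.*

**Proof.** It suffices to approximate a field $E$ that is smooth on $\overline\omega$. Let $n_1,n_2,n_3$ be unit vectors at mutual angles $2\pi/3$. The matrices $n_i\otimes n_i$ form a basis of $\mathbb R^{2\times2}_{\rm sym}$, and their sum is $\frac32I$. For large $M$ we therefore have
$$E+MI=\sum_i c_i\,n_i\otimes n_i$$
with smooth $c_i>0$. The term $-MI$ is a symmetrised gradient, so we may assume that $E$ itself has this form.

The open sets $U_1=\{S\ne0\}\cap\omega$ and $U_2=\omega\setminus\operatorname{supp}S$ cover $\omega$ up to a null set. Hence it is enough to treat $\eta_1E+\eta_2^2E$ with $\eta_l\in C_c^\infty(U_l)$. We treat the two terms separately and add the results.

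*Step 1: The curved part* (compare [13, Lemma 3.3]). In one band, let $E_1=\eta_1E$, extended by zero to the trapezoid. Put $e=(1,k(t))$, $f_1=g\cdot e$ and $f_2=g\cdot e_2$. In the coordinates $(s,t)$,
$$e\cdot(\operatorname{sym}\nabla g)e=\partial_sf_1,\qquad 2J\,e\cdot(\operatorname{sym}\nabla g)e_2=\partial_tf_1+J^2\partial_s(f_2/J).$$
Integrating from $s=0$, first for $f_1$ and then for $f_2$, we find a smooth $g$ with $(E_1-\operatorname{sym}\nabla g)e=0$. Thus $E_1-\operatorname{sym}\nabla g$ is a multiple of $\nabla L_t\otimes\nabla L_t$.

Both $E_1$ and $g$ vanish for $t$ outside a compact subset of $\{\rho\ne0\}$. So this multiple can be written as $-aS$ with $a$ smooth. Since the ends of the trapezoid miss $\overline\omega$, the functions $g$ and $a$ extend by zero to smooth functions on $\overline\omega$.

*Step 2: The flat part* (compare [11]). We use the standard corrugation step for the von Kármán strain, see [9]. Given smooth $g,w$, a unit vector $n$ and $b\in C_c^\infty(U_2)$, set
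$$\tilde w=w+\frac{2b}{\lambda}\sin(\lambda n\cdot x),\qquad\tilde g=g-\frac{2b}{\lambda}\sin(\lambda n\cdot x)\nabla w-\frac{b^2}{2\lambda}\sin(2\lambda n\cdot x)\,n.$$
Differentiation gives, uniformly as $\lambda\to\infty$,
$$\operatorname{sym}\nabla\tilde g+\tfrac12\nabla\tilde w\otimes\nabla\tilde w=\operatorname{sym}\nabla g+\tfrac12\nabla w\otimes\nabla w+b^2\,n\otimes n+O(\lambda^{-1}).$$
Start from $g=0$ and $w=0$. Apply this step three times, with $n=n_i$, $b=\eta_2\sqrt{c_i}$ and successively larger $\lambda$. The result approximates $\eta_2^2E$ uniformly, and $w$ is compactly supported in $U_2$. ∎
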